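# Legendre expansions and the multiple zeros of the Riemann xi function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiple zeros of the Riemann xi function $\Xi(t)$ under the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced. We evaluate the mean square, over the zeros, of an arbitrary combination of mollified derivatives of $\zeta(s)$ and sums over primes. The Legendre polynomials diagonalize this formula, which gives an explicit bound for the proportion of zeros of multiplicity at least $m$. In particular, at most $2.26\%$ of the zeros of $\Xi$ have multiplicity three or more, and at least $98.49\%$ of the zeros of $\Xi'$ and $99.87\%$ of the zeros of $\Xi''$ are simple. The previous bound for $\Xi'$ was $88.25\%$.

We also prove, unconditionally, that Romik's Meixner–Pollaczek Poisson flow has non-real zeros for every $r<1$ sufficiently close to $1$.

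# Chapter 1. Introduction

## 1.1. Background

Our subject is the set of zeros of the entire function
$$\Xi(t)=\xi(\tfrac12+it),\qquad \xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s).$$
Write $\rho=\frac12+i\gamma$ for a zero of $\xi$, $m_\rho$ for its multiplicity, and $N(T)$ for the number of zeros up to height $T$. Zeros are always counted with multiplicity.

### 1.1.1. Reality and simplicity

Turán [18] hoped to learn about these zeros from the Hermite expansion of $\Xi$. Romik [17] extended this program to two more families of orthogonal polynomials, and attached to each expansion a deformation of $\Xi$ called its **Poisson flow**. Their goal was the Riemann hypothesis (RH), that all the zeros of $\Xi$ are real.

In November 2026 Alpöge [1] announced a machine-checked proof of RH and of its analogue for Dirichlet $L$-functions (GRH). We keep GRH as an explicit hypothesis. Once the zeros are real, the next question is whether they are simple. It can also be asked for the derivatives of $\Xi$, which inherit real zeros from $\Xi$.

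### 1.1.2. Pair correlation

Montgomery [15] showed under RH that two thirds of the zeros of $\Xi$ are simple, and Alpöge and Furman [2] removed the hypothesis. For $\Xi'$, Farmer, Gonek and Lee [10] obtained $85.83\%$ under RH. Chirre, Gonçalves and de Laat [4] raised this to $88.25\%$, the best value we know of in the literature.

It is also shown in [4] that under GRH the mean of $m_\rho$ is at most $1.3155$. This implies that at most $15.8\%$ of the zeros have multiplicity three or more, and that $89.4\%$ of the zeros of $\Xi'$ and $94.7\%$ of those of $\Xi''$ are simple.

### 1.1.3. Mollifiers

Conrey, Ghosh and Gonek [6] mollified $\zeta'(\rho)$ and found that $19/27$ of the zeros of $\Xi$ are simple. Bui and Heath-Brown [3] proved this under RH alone. Xu [20] has recently gone further, using a local test for multiplicity together with long mixed moments.

## 1.2. Our new results

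- **Chapter 2.** We attach a function of two variables to each combination of mollified derivatives of $\zeta$ and prime sums. The mean square of the combination over the zeros is a simple quadratic form in this function (Theorem 2.1).

- **Chapter 3.** Expanding this function in Legendre polynomials, we bound the proportion of zeros of multiplicity at least $m$ (Theorem 3.1). We deduce that **at least $98.49\%$ of the zeros of $\Xi'$, and $99.87\%$ of the zeros of $\Xi''$, are simple** (Theorem 3.2).

- **Chapter 4.** We show that the Meixner–Pollaczek Poisson flow has non-real zeros whenever it is close to, but different from, $\Xi$ (Theorem 4.1). So it cannot exhibit $\Xi$ as a limit of functions with real zeros.

We do not prove that almost all zeros of $\Xi$, or of any fixed derivative, are simple. For $\Xi$ itself our bound is $70.7\%$, and we claim nothing new in that case.

## 1.3. Previous work involving our methods

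The contour integral and the passage to exponential sums in Chapter 2 follow [6]. That GRH makes the error terms easy is noted in [3]. Treating mollified moments as superpositions of ratios of zeta functions is the viewpoint of Conrey and Snaith [7].

Conrey [5] and Farmer [9] used simple zeros of the derivatives of $\xi$ to bound multiplicities; we argue in the opposite direction. Lemma 3.4 is a local multiplicity test, and the use of such a test alongside mollified moments should be credited to Xu [20]. Chapter 4 borrows its strategy from Dobner's proof [8] of the Rodgers–Tao theorem [16].

## 1.4. How to read this paper

Chapter 3 uses only Section 2.1, and Chapter 4 is independent of both. GRH is assumed throughout Chapters 2 and 3. All the constants in Chapter 3 come from integrals of polynomials, listed in the Appendix.

# Chapter 2. A mean square formula over the zeros

## 2.1. Main result

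Let $T$ be large, $L=\log T$ and $\Delta=T/L$. We smooth with the entire function
$$W(t)=\frac1{\Delta\sqrt\pi}\int_T^{2T}e^{-(t-u)^2/\Delta^2}\,du .$$
It is positive on $\mathbb R$. In the strip $|\operatorname{Im}t|\le2$ it satisfies $W^{(j)}\ll_j\Delta^{-j}$, and it is $O_A((T+|t|)^{-A})$ unless $\operatorname{Re}t\in[2T/3,5T/2]$. Put
$$\langle f\rangle=\frac{2\pi}{TL}\sum_\rho W(\gamma)f(\rho).$$
For bounded $f$, this differs by $o(1)$ from the average of $f$ over $T<\gamma\le2T$.

Let $g\in C_c^\infty(-\infty,1)$ and $P\in C_c^\infty(-\infty,\frac12)$ be real, and let $Q$ be a real polynomial. Define
$$D_g(s)=-\frac1L\sum_n\frac{\Lambda(n)}{n^s}\,g\Big(\frac{\log n}L\Big),\qquad M_P(s)=\sum_n\frac{\mu(n)}{n^s}P\Big(\frac{\log n}L\Big),$$
$$Z_{P,Q}(s)=M_P(s)\;Q\Big(-\frac1L\frac d{ds}\Big)\zeta(s).$$
A function $V$ is **admissible** if it is a finite real linear combination of $1$ and of functions $D_g$ and $Z_{P,Q}$, with all the data independent of $T$.

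Its **symbol** is a pair $(v,h)$, where $v$ is a number and $h$ is a function on $S=[0,\infty)\times[0,1]$. It is obtained by linearity from the rules
$$1\mapsto(1,0),\qquad D_g\mapsto\big(0,\ g(x+y)\big),$$
$$Z_{P,Q}\mapsto\big(P(0)Q(0),\ (\partial_x-\partial_y)[P(x)Q(y)]\big).$$

**Theorem 2.1 (Mean square formula).** *Assume GRH. If $V$ is admissible with symbol $(v,h)$, then $\langle|V|^2\rangle\to\mathcal N(v,h)$ as $T\to\infty$, where*
$$\mathcal N(v,h)=\int_0^1\Big(v+\int_0^\infty h\,dx\Big)^2dy+\int_0^\infty\Big[\int_0^1h^2\,dy-\Big(\int_0^1h\,dy\Big)^2\Big]dx.\tag{2.1}$$

For example, $V=\zeta M_P$ gives $0$, as it must. If $P(0)=1$, then $V=\zeta'M_P/L$ gives
$$\frac13+\int_0^\infty P+\Big(\int_0^\infty P\Big)^2+\frac1{12}\int_0^\infty P'^2,$$
which agrees with [3, 6].

## 2.2. Preliminaries

Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $e(x)=e^{2\pi ix}$. We need two known estimates.

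**Lemma 2.2 (Gonek [12]; see [6, Lemma 1]).** *Uniformly for $1\le\sigma\le2$, $X>0$ and $U\ge2$,*
$$\frac1{2\pi i}\int_{\sigma+i}^{\sigma+iU}\chi(1-s)X^{-s}ds=e(-X)\mathbf 1_{2\pi X\le U}+O\Big(X^{-\sigma}\Big(U^{\sigma-1/2}+\frac{U^{\sigma+1/2}}{|U-2\pi X|+U^{1/2}}\Big)\Big).$$

The second is a standard consequence of GRH [13, Theorem 5.19]. For every character $\psi$ modulo $q$ and every $\varepsilon>0$,
$$L(s,\psi)^{\pm1}\ll_\varepsilon\big(q(2+|s|)\big)^\varepsilon\qquad(\operatorname{Re}s\ge\tfrac12+\varepsilon,\ |s-1|\ge\tfrac14).\tag{2.2}$$

The proof of Theorem 2.1 rests on the integrals
$$J(R,V)=\frac1{iT}\int_{(2)}R(s)V(1-s)\,W\big(-i(s-\tfrac12)\big)\,ds,$$
which we first evaluate when $R$ is a ratio of zeta functions.

Let $\alpha=(\alpha_1,\alpha_2,\alpha_1',\alpha_2')$ have entries with real parts in $[-11,11]$, and let $|\alpha|$ be the largest of their moduli. Set
$$R_\alpha(s)=\prod_{j=1}^2\frac{\zeta(s+\alpha_j/L)}{\zeta(s+\alpha_j'/L)}=\sum_n\frac{r(n)}{n^s},\qquad F_\alpha(u,z)=\prod_{j=1}^2\frac{(u+\alpha_j')(z+\alpha_j)}{(u+\alpha_j)(z+\alpha_j')}.$$
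Since $F_\alpha(u,u)=1$, we may write $F_\alpha=1+(u-z)H_\alpha$. Here $H_\alpha$ has the same denominator as $F_\alpha$, and a numerator of degree at most one in each of $u,z$. Hence it is a Laplace transform:
$$H_\alpha(u,z)=\int_0^\infty\!\!\int_0^\infty h_\alpha(x,y)e^{-zx-uy}\,dx\,dy\qquad(\operatorname{Re}u,\operatorname{Re}z>11).\tag{2.3}$$
The function $h_\alpha$ is entire in $\alpha$, and is $O((1+|\alpha|)^Ce^{12x})$ on $S$. The letter $C$ denotes a constant that may change from line to line.

**Proposition 2.3.** *If $V$ is admissible with symbol $(v,h)$, then uniformly in $\alpha$,*
$$J(R_\alpha,V)=v+\iint_Sh_\alpha h+O_V\big((1+|\alpha|)^C/L\big).\tag{2.4}$$

## 2.3. Proof of Proposition 2.3

**Part 1: the cases $V=1$ and $V=D_g$.** Integrate termwise. The terms $n^{-s}$ of $R_\alpha$ and $l^{-s}$ of $V$ produce the factor
$$\frac1{T\sqrt{nl}}\int_{\mathbb R}W(t)(l/n)^{it}\,dt.$$
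This equals $1/l$ when $n=l$, and its modulus is at most $\exp(-\frac14\Delta^2\log^2(n/l))$. Since $l\le T^{1-\delta}$ for a fixed $\delta>0$, the terms with $n\ne l$ are negligible. This settles $V=1$.

For $V=D_g$, Mertens' theorem shows that the terms with $n=l$ sum to
$$-\frac1L\sum_l\frac{r(l)\Lambda(l)}l\,g\Big(\frac{\log l}L\Big)=\int_0^1g(a)\sum_{j}\big(e^{-\alpha_j'a}-e^{-\alpha_ja}\big)da+O\Big(\frac{1+|\alpha|}L\Big).$$
The sum over $j$ equals $\int_0^ah_\alpha(a-y,y)\,dy$, because both have Laplace transform
$$H_\alpha(u,u)=\sum_j\Big(\frac1{u+\alpha_j'}-\frac1{u+\alpha_j}\Big).$$
As $g(x+y)=0$ for $y\ge1$, this proves (2.4) for $D_g$.

**Part 2: passing to exponential sums.** For $|\beta|=1$ let $V_\beta(s)=\zeta(s+\beta/L)M_P(s)$. We will prove (2.4) for $V_\beta$, uniformly in $\beta$, with
$$v=P(0),\qquad h=(\partial_x-\partial_y)[P(x)e^{-\beta y}].\tag{2.5}$$
Applying $Q(-\partial_\beta)$ at $\beta=0$ by Cauchy's formula then gives the case $V=Z_{P,Q}$.

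Write $M_P(s)=\sum_{k\le T^\theta}b(k)k^{-s}$, where $\theta<\frac12$, and
$$\tilde R(s)=R_\alpha(s)\zeta(s-\beta/L)=\sum_n\tilde r(n)n^{-s}.$$
By the functional equation,
$$R_\alpha(s)V_\beta(1-s)=\chi(1-s+\beta/L)\tilde R(s)M_P(1-s).$$
Move the integral to the line $\sigma=1+20/L$. There $\sum|\tilde r(n)|n^{-\sigma}\ll L^5$ and $M_P(1-s)\ll T^\theta$.

Fix a smooth function $w_0$ supported in $[\frac12,3]$ and equal to $1$ on $[\frac23,\frac52]$, and put
$$w(t)=w_0(t/T)\,W(t)\,(t/2\pi)^{-\beta/L}.$$
For $s=\sigma+it$ with $T/2\le t\le3T$, Stirling's formula gives
$$\chi(1-s+\beta/L)\,W\big(-i(s-\tfrac12)\big)=\chi(1-s)w(t)+O(LT^{-1/2}),$$
and the other values of $t$ are negligible. Integrating Lemma 2.2 against $-w'(U)\,dU$, with $w'\ll L/T$, gives
$$\frac1{2\pi i}\int_{(\sigma)}\chi(1-s)X^{-s}w(t)\,ds=e(-X)w(2\pi X)+O(X^{-\sigma}T^{1/2}L^2).$$
Taking $X=n/k$ and summing, we obtain
$$J(R_\alpha,V_\beta)=\frac{2\pi}T\sum_k\frac{b(k)}k\sum_n\tilde r(n)\,e\Big(-\frac nk\Big)w\Big(\frac{2\pi n}k\Big)+O(T^{\theta-1/2}L^7).\tag{2.6}$$

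**Part 3: the use of GRH.** The inner sum in (2.6) is
$$\frac1{2\pi i}\int_{(2)}E_k(s)\Big(\frac k{2\pi}\Big)^s\tilde w(s)\,ds,\qquad E_k(s)=\sum_n\frac{\tilde r(n)e(-n/k)}{n^s}.$$
Here $\tilde w$ is the Mellin transform of $w$. In any vertical strip it is $O_A(T^{\operatorname{Re}s}(1+|s|/L)^{-A})$.

Only squarefree $k$ occur. Sort the terms by $d=(n,k)$, and expand in characters modulo $q=k/d$. With $\tau$ the Gauss sum, this gives
$$E_k(s)=\sum_{dq=k}\frac1{\varphi(q)}\sum_{\psi\bmod q}\tau(\bar\psi)\bar\psi(-d)\,\tilde R(s,\psi)\prod_{p\mid d}\big(1-\tilde R_p(s,\psi)^{-1}\big).$$
Here $\tilde R(s,\psi)$ is $\tilde R(s)$ with each $\zeta$ replaced by $L(\cdot,\psi)$, and $\tilde R_p$ denotes an Euler factor.

Move the integral to $\operatorname{Re}s=\frac12+\varepsilon$. By (2.2) and $|\tau(\bar\psi)|\le\sqrt q$, on this line
$$E_k(s)\ll k^{1/2+\varepsilon}(2+|s|+|\alpha|)^\varepsilon.$$
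So the new integrals contribute $O((1+|\alpha|)T^{\theta-1/2+5\varepsilon})$ to (2.6), which is acceptable for small $\varepsilon$.

The poles crossed come only from the principal characters, whose total contribution to $E_k(s)$ is
$$\tilde R(s)\prod_{p\mid k}f_p(s),\qquad f_p(s)=1-\frac p{p-1}\tilde R_p(s)^{-1}.$$
Put $s=1+u/L$. The poles lie among $u=-\alpha_1,-\alpha_2,\beta$. They are enclosed by the rectangle $\mathcal C$ with sides on $|\operatorname{Re}u|=20$ and $|\operatorname{Im}u|=|\alpha|+20$.

By Fourier inversion, $P(x)=\int\hat P(z)e^{-zx}\,|dz|$ along $\operatorname{Re}z=40$, with $\hat P$ rapidly decreasing. The main term of (2.6) is therefore
$$\int\hat P(z)\,\frac1{2\pi i}\oint_{\mathcal C}\frac{\tilde w(1+u/L)}{(2\pi)^{u/L}\,T}\cdot\frac{\tilde R(1+u/L)\,\Pi(u,z)}L\,du\,|dz|,\tag{2.7}$$
where
$$\Pi(u,z)=\prod_p\big(1-p^{(u-z)/L}f_p(1+u/L)\big).$$

**Part 4: the main term.** Suppose that the real parts of $u,z,\beta$ and of the entries of $\alpha$ are at most $L/100$ in absolute value. Then
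$$p^{(u-z)/L}f_p(1+u/L)=\tilde r(p)p^{-1-z/L}-p^{-1-(z-u)/L}+O(p^{-3/2}).$$
Hence the product $\Pi$ converges absolutely on our contours, and
$$\Pi(u,z)=\frac{\zeta(1+(z-u)/L)}{\tilde R(1+z/L)}\,Y,$$
where $Y$ is a bounded holomorphic function of $(\alpha,\beta,u,z)/L$ in the region just described. At the origin $\tilde R=\zeta$ and $f_p(1)=0$, so $Y=1$ there. Thus $Y=1+O(\Omega/L)$ on the contours, where $\Omega=|\alpha|+|z|$.

We also have $\tilde w(1+u/L)=Te^{u-\beta}(1+O(\Omega/L))$. Every zeta value in (2.7) has the form $\zeta(1+a/L)$ with $1\le|a|\ll\Omega$. If $\Omega\le L^{1/2}$, it equals $(L/a)(1+O(\Omega/L))$, so the inner integrand is
$$e^{u-\beta}F_\alpha(u,z)\frac{z-\beta}{(u-\beta)(z-u)}+O(\Omega^C/L).$$
This also holds if $\Omega>L^{1/2}$, after enlarging $C$. Indeed, by (2.2) both the integrand and its approximation are bounded by a fixed power of $L\Omega$.

Now insert $F_\alpha=1+(u-z)H_\alpha$. The point $z$ lies outside $\mathcal C$, so the term $1$ contributes $1$ to the inner integral. By Laplace inversion in (2.3), the other term contributes
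$$\frac{\beta-z}{2\pi i}\oint_{\mathcal C}\frac{e^{u-\beta}H_\alpha(u,z)}{u-\beta}\,du=(\beta-z)\iint_Sh_\alpha(x,y)e^{-zx-\beta y}.$$
Integrating against $\hat P$ gives $P(0)+\iint_Sh_\alpha\,(P'+\beta P)e^{-\beta y}$. This is (2.4) with the symbol (2.5). $\square$

## 2.4. Proof of Theorem 2.1

Every admissible function can be written, for $\operatorname{Re}s=2$, as
$$V(s)=\int\frac{\zeta(s+a/L)}{\zeta(s+a'/L)}\,d\lambda(a,a').$$
Here $\lambda$ is a complex measure independent of $T$, supported where $|\operatorname{Re}a|,|\operatorname{Re}a'|\le11$, with all absolute moments finite.

For $V=1$ take a point mass at $(0,0)$. For $Z_{P,Q}$ and $D_g$, write $P$ or $g$ as an integral of $e^{-a'x}$ along $\operatorname{Re}a'=10$. Then use Cauchy's formula on a unit circle to apply $Q(-\partial_a)$ at $a=0$, or $\partial_a$ at $a=a'$, respectively. In each case the symbol is
$$v=\int d\lambda,\qquad h(x,y)=\int(a-a')e^{-a'x-ay}\,d\lambda.$$

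For $\alpha=(a,0,a',0)$ one computes that $h_\alpha=(a-a')e^{-a'x-ay}$. Integrating (2.4) against $\lambda$ therefore gives
$$J(V,V)\to v^2+\iint_Sh^2.\tag{2.8}$$

Next differentiate (2.4) in $\alpha_2$ at this same point, again by Cauchy's formula. This multiplies $R_\alpha$ by $\zeta'/(L\zeta)$, and $F_\alpha$ by $1/z-1/u$. So it replaces $H_\alpha$ by
$$\frac{F_\alpha}{uz}=\frac1{uz}+\Big(\frac1z-\frac1u\Big)H_\alpha .$$
Division by $z$ or $u$ corresponds to integration in $x$ or $y$. After integrating against $\lambda$, we get
$$\begin{aligned}J\Big(\frac{\zeta'}{L\zeta}V,V\Big)&\to\iint_Sh(x,y)\Big(v+\int_0^xh(x',y)\,dx'-\int_0^yh(x,y')\,dy'\Big)\\&=v\iint_Sh+\frac12\int_0^1\Big(\int_0^\infty h\,dx\Big)^2dy-\frac12\int_0^\infty\Big(\int_0^1h\,dy\Big)^2dx.\end{aligned}\tag{2.9}$$

Finally, apply the residue theorem to
$$\frac{\xi'}\xi(s)\,V(s)V(1-s)\,W\big(-i(s-\tfrac12)\big)$$
between $\operatorname{Re}s=-1$ and $\operatorname{Re}s=2$. The residues at $0$ and $1$ are negligible, and $V(1-\rho)=\overline{V(\rho)}$ by RH. The map $s\mapsto1-\bar s$ sends the integrand to minus its conjugate, so
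$$\langle|V|^2\rangle=2\operatorname{Re}J\Big(\frac{\xi'}{L\xi}V,V\Big)+o(1).$$

By Stirling's formula, $\xi'/\xi-\zeta'/\zeta=L/2+O(1)$ when $\operatorname{Im}s\asymp T$. This difference has no poles at the nontrivial zeros. We move its contribution to the critical line, where $V(s)V(1-s)\ge0$, and obtain
$$\langle|V|^2\rangle=\big(1+O(1/L)\big)J(V,V)+2\operatorname{Re}J\Big(\frac{\zeta'}{L\zeta}V,V\Big)+o(1).$$
Substituting (2.8) and (2.9) gives (2.1). $\square$

# Chapter 3. The Legendre expansion and multiple zeros

## 3.1. Main results

Let $p_n$ be the Legendre polynomials, normalized to be orthonormal on $[0,1]$. If $h(x,y)=\sum_nh_n(x)p_n(y)$, Parseval's identity turns (2.1) into
$$\mathcal N(v,h)=\Big(v+\int_0^\infty h_0\Big)^2+\sum_{n\ge1}\Big[\Big(\int_0^\infty h_n\Big)^2+\int_0^\infty h_n^2\Big].\tag{3.1}$$
The Legendre coefficients can therefore be optimized one at a time.

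To state the outcome, expand $(1-x-y)_+=\sum_ne_n(x)p_n(y)$, and put
$$I_n=\int_0^{1/2}p_n(-x)\,dx,\qquad G_n=\int_{1/2}^1e_n(x)\,dx,$$
$$a_n=\int_0^{1/2}p_n(-x)^2dx-\tfrac23I_n^2,\qquad b_n=\int_0^{1/2}e_n(x)p_n(-x)\,dx+\tfrac23I_nG_n,$$
$$c_n=\int_0^{1/2}e_n^2+\Big(\int_0^1e_n\Big)^2-\tfrac23G_n^2 .$$
With each sum running over $1\le n<m$, let
$$A_m=1+\sum a_n,\qquad B_m=\frac{m-1}2-\frac16-\sum b_n,\qquad C_m=\frac1{18}-\sum c_n .$$
The Cauchy–Schwarz inequality gives $A_m\ge1$, and (3.3) below shows that $C_m>0$.

**Theorem 3.1 (Zeros of multiplicity at least $m$).** *Assume GRH. For $m\ge2$, let $N_{\ge m}(T)$ count the zeros with $0<\gamma\le T$ and $m_\rho\ge m$. Then*
$$\limsup_{T\to\infty}\frac{N_{\ge m}(T)}{N(T)}\le\frac1{K_m},\qquad K_m=A_m+\frac{\max(B_m,0)^2}{C_m}.$$
*Here $K_3>44.29$ and $K_4>399.1$. Thus at most $2.26\%$ of the zeros have multiplicity at least three, and at most $0.251\%$ have multiplicity at least four.*

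**Theorem 3.2 (Simple zeros of the derivatives).** *Assume GRH, and let $\delta_k$ be the lower limiting proportion of the zeros of $\Xi^{(k)}$ that are simple. Then $\delta_k\ge1-1/K_{k+2}$ for all $k\ge0$. Moreover,*
$$\delta_1\ge1-\frac2{3K_3}>0.9849,\qquad\delta_2\ge1-\frac1{2K_4}>0.9987.$$

## 3.2. Proof of Theorem 3.1

We want an admissible function that is small in mean square but large at every zero of multiplicity at least $m$. The next two lemmas control its two components at such a zero.

**Lemma 3.3.** *Let $k(x,y)$ be a polynomial in $y$ of degree less than $m$, with real coefficients in $C_c^\infty(-\infty,\frac12)$. There is an admissible function with symbol $\big(-\int_0^\infty k(x,-x)\,dx,\ k\big)$ that vanishes at every zero with $m_\rho\ge m$.*

*Proof.* Put
$$R(x,y)=-\int_0^\infty k(x+t,y-t)\,dt=\sum_{j<m}P_j(x)y^j.$$
Then $(\partial_x-\partial_y)R=k$. After a smooth cutoff in $x<-1$, each $P_j$ belongs to $C_c^\infty(-\infty,\frac12)$. The function $\sum_{j<m}Z_{P_j,y^j}$ has symbol $(R(0,0),k)$, and each of its terms contains a factor $\zeta^{(j)}$ with $j<m$. $\square$

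**Lemma 3.4.** *Suppose that $g\in C_c^\infty(-\infty,1)$ is convex on $[0,\infty)$. Uniformly for $T/2\le\gamma\le3T$,*
$$\operatorname{Re}D_g(\rho)\ge m_\rho\int_0^1g-\tfrac12g(0)-o(1).$$

*Proof.* The entire function
$$\phi(u)=2\int_0^1g(a)\cos(au)\,da=2\int_0^1g''(a)\frac{1-\cos au}{u^2}\,da$$
is nonnegative on $\mathbb R$.

We use the explicit formula [11, Lemma 1]. If $f$ is real on $\mathbb R$, and is holomorphic and $O((1+|u|)^{-2})$ in $|\operatorname{Im}u|\le1$, then
$$\begin{aligned}\sum_{\gamma'}f(\gamma')={}&f(\tfrac i2)+f(-\tfrac i2)+\frac1{2\pi}\int f(u)\Big(\operatorname{Re}\frac{\Gamma'}\Gamma\big(\tfrac14+\tfrac{iu}2\big)-\log\pi\Big)du\\&-\frac1\pi\sum_n\frac{\Lambda(n)}{\sqrt n}\int f(u)\cos(u\log n)\,du.\end{aligned}$$
Take $f(u)=\phi((u-\gamma)L)$. The first two terms are $O(T^{-3/2})$. The third is $g(0)+o(1)$ by Stirling's formula, and the last is $2\operatorname{Re}D_g(\rho)$ by Fourier inversion. The left side is at least $m_\rho\phi(0)=2m_\rho\int_0^1g$. $\square$

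Fix $\kappa\ge0$ and $v\in\mathbb R$. Adding $\kappa D_g$ and a suitable constant to the function of Lemma 3.3 gives an admissible $V$ with symbol $(v,\ k+\kappa g(x+y))$. At each zero with $m_\rho\ge m$ and $T/2\le\gamma\le3T$, it satisfies
$$|V(\rho)|\ge v+\int_0^{1/2}k(x,-x)\,dx+\kappa\Big(m_\rho\int_0^1g-\tfrac12g(0)\Big)-o(1).$$

We apply Theorem 2.1 to $V$, and then let $g$ tend uniformly on $[0,\infty)$ to $(1-a)_+$ through convex functions. We also let the coefficients of $k$ tend in $L^2$ to arbitrary square-integrable functions supported on $[0,\frac12]$. Both the lower bound and the form (2.1) are continuous under these limits. The result is
$$\limsup_{T\to\infty}\Big\langle\mathbf 1_{m_\rho\ge m}\Big(\ell+\frac\kappa2(m_\rho-m)\Big)^2\Big\rangle\le\mathcal N(v,h),\tag{3.2}$$
provided that $\ell>0$, where
$$h=k+\kappa(1-x-y)_+,\qquad\ell=v+\int_0^{1/2}k(x,-x)\,dx+\frac{\kappa(m-1)}2 .$$

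Now choose $v=1-\kappa/6$. Put $s_n=I_n+\kappa G_n$, and for $0\le x\le\frac12$ let
$$k(x,y)=\sum_{1\le n<m}\Big(p_n(-x)-\tfrac23s_n-\kappa e_n(x)\Big)p_n(y).$$
Substitution gives $\ell=A_m+\kappa B_m$.

We evaluate (3.1) term by term. Since $\int_0^1e_0=\frac16$, the first term is $1$. For $1\le n<m$, the function $h_n$ equals $p_n(-x)-\frac23s_n$ on $[0,\frac12]$ and $\kappa e_n$ beyond. Hence $\int h_n=\frac23s_n$, and
$$\Big(\int h_n\Big)^2+\int h_n^2=a_n+\kappa^2\Big(\int_{1/2}^1e_n^2+\tfrac23G_n^2\Big).$$
For $n\ge m$ we have $h_n=\kappa e_n$. Also, Parseval's identity gives
$$\sum_{n\ge1}\Big[\Big(\int_0^1e_n\Big)^2+\int_0^1e_n^2\Big]=\Big(\frac1{20}-\frac1{36}\Big)+\Big(\frac1{12}-\frac1{20}\Big)=\frac1{18}.$$
So the coefficient of $\kappa^2$ in $\mathcal N(v,h)$ is
$$\sum_{1\le n<m}\Big[\int_{1/2}^1e_n^2+\tfrac23G_n^2\Big]+\sum_{n\ge m}\Big[\Big(\int_0^1e_n\Big)^2+\int_0^1e_n^2\Big]=C_m,\tag{3.3}$$
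and $\mathcal N(v,h)=A_m+\kappa^2C_m$.

Take $\kappa=\kappa_m=\max(B_m,0)/C_m$. Then $\ell=\mathcal N(v,h)=K_m$, and (3.2) becomes
$$\limsup_{T\to\infty}\Big\langle\mathbf 1_{m_\rho\ge m}\Big(1+\frac{\kappa_m}{2K_m}(m_\rho-m)\Big)^2\Big\rangle\le\frac1{K_m}.\tag{3.4}$$
The square is at least $1$, so summing over dyadic intervals proves the general bound. The values of $K_3$ and $K_4$ are computed in the Appendix. $\square$

## 3.3. Proof of Theorem 3.2

Under RH, the Hadamard product shows that $\Xi'$ has only real zeros and that
$$(\Xi'/\Xi)'(t)=-\sum_\gamma(t-\gamma)^{-2}<0$$
for real $t$ away from the zeros. So between consecutive distinct zeros of $\Xi$ there is exactly one zero of $\Xi'$, and it is simple.

The same argument applies to each derivative in turn. Thus $\Xi^{(k)}$ has $N(T)+O_k(\log T)$ zeros in $(0,T]$. Its multiple zeros are exactly the zeros of $\Xi$ with $m_\rho\ge m:=k+2$, and each has multiplicity $m_\rho-k$. It follows that
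$$1-\delta_k\le\limsup_{T\to\infty}\Big\langle\mathbf 1_{m_\rho\ge m}\,\frac{m_\rho-k}{m_\rho}\Big\rangle\le\frac1{K_m}.$$

For the sharper bounds, note that when $m_\rho\ge m$,
$$\frac{m_\rho-k}{m_\rho}=\frac2m\Big(1+\frac{k(m_\rho-m)}{2m_\rho}\Big)\le\frac2m\Big(1+\frac{\kappa_m}{2K_m}(m_\rho-m)\Big)^2,$$
provided that $\kappa_m/K_m\ge k/(2m)$. This holds for $k=1,2$, since the Appendix gives $\kappa_3/K_3>1$ and $\kappa_4/K_4>\frac12$. Now apply (3.4). $\square$

# Chapter 4. An additional result: the Poisson flow

Let $\Xi(t)=\sum_n\hat\Xi_nf_n(t/2)$ be the expansion of $\Xi$ in the Meixner–Pollaczek polynomials $f_n(x)=P_n^{(3/4)}(x;\pi/2)$. Its Poisson flow is $X_r(t)=\sum_nr^n\hat\Xi_nf_n(t/2)$.

Romik showed that this flow can destroy the reality of the zeros of a polynomial. This left open what it does to $\Xi$ itself. No hypothesis is needed in this chapter.

**Theorem 4.1 (Non-real zeros of the Poisson flow).** *There are constants $r_0<1$ and $c_0>0$ such that, for $r_0<r<1$, the function $X_r$ has at least $c_0(1-r)^{-1/2}$ zeros with $|\operatorname{Im}t|\ge\frac3{16}$.*

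*Proof.* Put $\eta=(1-r)/(1+r)$ and $s=\frac12+it=\sigma+i\tau$. Let
$$\omega(x)=\sum_{n\ge1}(2\pi^2n^4x^2-3\pi n^2x)e^{-\pi n^2x}.$$
Then $\omega(1/x)=\sqrt x\,\omega(x)$ and $\xi(s)=\int_0^\infty\omega(x)x^{s/2-1}dx$. By [17, Section 3.4],
$$\frac{X_r(t)}{(1+\eta)^{3/2}}=\int_0^\infty\omega(x)x^{s/2-1}\Psi(\eta,x)\,dx,\qquad\Psi=(1+\eta/x)^{s/2-1}(1+\eta x)^{-(s+1)/2}.$$
We let $\eta\to0$, set $U=\frac1{10}\eta^{-1/2}$, and work in the rectangle $0.6\le\sigma\le0.9$, $U\le\tau\le2U$.

**Part 1: expansion in powers of $\eta$.** Rotate the path to $\arg x=\pi/2-1/U$, and write $y=\max(|x|,1/|x|)$. On this ray,
$$\omega(x)\ll(Uy)^3e^{-y/U},\qquad x^{s/2}\ll y\,e^{-\pi\tau/4}.$$
For $0\le\eta'\le\eta$ we have $|1+\eta'x^{\pm1}|\ge1$ and $|\arg(1+\eta'x^{\pm1})|\le\eta y$. With $M=\lceil\log^2U\rceil$, this gives
$$|\partial_\eta^M\Psi(\eta',x)|\le(4Uy)^Me^{2U\eta y}.$$
The remainder of order $M$ in Taylor's formula for $\Psi$ is therefore at most $2^{-M}e^{y/(10U)}$.

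Let $G(s)=\xi(s)/\zeta(s)$, so that $|G(s)|\gg e^{-\pi\tau/4}$. Integrating, we get
$$\frac{X_r(t)}{(1+\eta)^{3/2}G(s)}=\sum_{j+l<M}\binom{-(s+1)/2}j\binom{s/2-1}l\eta^{j+l}\,\frac{\xi(s+2j-2l)}{G(s)}+o(1).$$

The term $j=l=0$ is $\zeta(s)$. Put $\lambda=\eta\tau^2/4\pi$, which lies in $[\frac1{400\pi},\frac1{100\pi}]$. By the recurrence for $\Gamma$, the general term is
$$\frac{\lambda^j(\pi\eta)^l}{j!\,l!}\,\zeta(s+2j-2l)\big(1+O(M^2/U)\big).$$
The terms with $1\le l\le j$ total $O(\eta U)=o(1)$. For $1\le n<M$, the functional equation gives $\zeta(s-2n)\ll(\tau/2\pi)^{2n+1/2-\sigma}$. Since $\pi\eta(\tau/2\pi)^2=\lambda$, the terms with $l>j$ total $O(U^{-1/10})$.

Only the terms with $l=0$ remain. Hence the holomorphic function
$$q(s)=\frac{X_r(t)}{(1+\eta)^{3/2}G(s)}-\zeta(s)$$
satisfies
$$q(s)=\sum_{n\ge2}\big(e^{\lambda/n^2}-1\big)n^{-s}+o(1).$$
By convexity, the $n$th term is at most $(2/n)^{2.6}$ times the term $n=2$ in modulus, and $\sum_{n\ge3}(2/n)^{2.6}<0.93$. So $c\le|q(s)|\le1$ in the rectangle, for an absolute constant $c>0$.

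**Part 2: producing zeros.** We use Voronin's theorem [19], in its form for dyadic intervals [14]. If $f$ is holomorphic and zero-free on $|z|\le\frac18$ and $\varepsilon>0$, then for large $U$ the set of $\tau_0\in[U,2U]$ with
$$\max_{|z|\le1/8}\big|\zeta(\tfrac34+i\tau_0+z)-f(z)\big|<\varepsilon$$
has measure $\gg_{f,\varepsilon}U$.

Take $f(z)=e^{Nz}$ and $\varepsilon=c/2$, and let $\tau_0\in[U+1,2U-1]$ belong to this set. On the disc, $\zeta+q=e^{Nz}+\tilde q(z)$ with $c/2\le|\tilde q|\le2$. Write $-\tilde q=e^{\phi}$, with $|\operatorname{Im}\phi(0)|\le\pi$.

The Borel–Carathéodory inequality gives $|\phi|\le C$ on $|z|\le\frac1{16}$, where $C$ depends only on $c$. Fix $N>16C$. By Rouché's theorem, $Nz=\phi(z)$ at some point with $|z|<\frac1{16}$, and $X_r$ vanishes at the corresponding $t$. This zero has $|\operatorname{Im}t|=\sigma-\frac12\ge\frac3{16}$, and we obtain $\gg U$ distinct zeros in this way. $\square$

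# Chapter 5. Final remarks

We end with three questions.

1. Does (2.1) hold for mollifiers of length $T^\theta$ with $\theta>\frac12$? With $m=2$ and $\kappa=0$, it would bound the proportion of multiple zeros by $(1+\theta)^{-3}$. Validity for every $\theta$ would show that almost all zeros of $\Xi$ are simple.

2. Is $\delta_k=1$ for some fixed $k$? Equivalently, do almost all zeros of $\Xi$ have multiplicity below a fixed bound?

3. Does Theorem 4.1 extend to the Poisson flow of the continuous Hahn polynomials in [17]?

# Appendix. Legendre polynomials and numerical values

We have $p_n(y)=\frac{\sqrt{2n+1}}{n!}\frac{d^n}{dy^n}(y^2-y)^n$ and $e_n(x)=\int_0^{1-x}(1-x-y)p_n(y)\,dy$ for $0\le x\le1$. In the first table, each entry is to be multiplied by $\sqrt{2n+1}$.

| $n$ | $p_n(-x)$ | $e_n(x)$ | $I_n$ | $G_n$ |
|---|---|---|---|---|
| 1 | $-(1+2x)$ | $-\frac16(1-x)^2(1+2x)$ | $-\frac34$ | $-\frac1{64}$ |
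| 2 | $1+6x+6x^2$ | $\frac12x^2(1-x)^2$ | $\frac32$ | $\frac1{120}$ |
| 3 | $-(1+12x+30x^2+20x^3)$ | $\frac12x^2(1-x)^2(1-2x)$ | $-\frac{57}{16}$ | $-\frac1{384}$ |

Integration gives these exact values.

| $n$ | $a_n$ | $b_n$ | $c_n$ |
|---|---|---|---|
| 1 | $19/8$ | $203/640$ | $3501/71680$ |
| 2 | $77/4$ | $271/1344$ | $13/6048$ |
| 3 | $24739/128$ | $-4171/46080$ | $1151/12165120$ |

The resulting constants, rounded, are as follows.

| $m$ | $A_m$ | $B_m$ | $C_m$ | $\kappa_m$ | $K_m$ |
|---|---|---|---|---|---|
| 2 | 3.375 | 0.0161458 | 0.00671348 | 2.405 | 3.4138 |
| 3 | 22.625 | 0.3145089 | 0.00456401 | 68.91 | 44.298 |
| 4 | 215.898 | 0.9050254 | 0.00446939 | 202.5 | 399.16 |
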